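\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Zero}{\mathbf{0}}
\DeclareMathOperator{\wt}{wt}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\BALL}{\cB(n,t,\kp,\km)}
\newcommand{\eqdef}{\triangleq}
\newcommand{\splt}{\diamond}

\title{Short Proofs for Lattice Packings of\\ Asymmetric Limited-Magnitude Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

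\maketitle

\begin{abstract}
We give short proofs of the two main packing theorems of Wei, Wang, and
Schwartz for limited-magnitude errors. Their Behrend--Ruzsa construction
for two errors is verified by one geometric observation: a collision of
syndromes would place four points of a sphere on a line. Their
list-decoding theorem for $t$ errors is obtained from two union bounds,
with an explicit list size that does not depend on the error magnitudes.
We also extend the first result to all magnitudes, and give explicit
list-decodable lattices of constant density.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} flash memories \cite{CSBB} and in magnetic recording
\cite{LV}, a stored word is a vector of integers, and noise typically
moves a few of its entries by a small amount. When at most $t$ entries
change, each going up by at most $\kp$ or down by at most $\km$, the
possible errors form the ball
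\[
\BALL\eqdef\{\ve\in\Z^n \mid -\km\le e_i\le\kp \text{ for all } i,\ \wt(\ve)\le t\},
\]
where $\wt$ is the Hamming weight. A linear code for this channel is a
lattice whose translates of the ball are disjoint. If every point is
allowed to lie in up to $\lambda$ translates, the code is list decodable
with list size $\lambda$.

The case $t=1$ is classical \cite{SS} and still active \cite{YCFG}. For
$t\ge2$, a range of packings and coverings was obtained by Wei, Wang,
and Schwartz \cite{WWS}. Most of their results are direct reductions to
known codes, Sidon-type sets, or splittings, and we do not revisit those.
Two theorems have substantial proofs. Since \cite{WWS} does not single
out one of them as the main theorem, we treat both.\footnote{Results of
\cite{WWS} are numbered as in the arXiv version of May 2020.}

The first, \cite[Theorem 21]{WWS}, gives lattice packings of density
$e^{-O(\sqrt{\ln n})}$ for $t=2$ and $\kp\le3$. It combines Behrend's
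spheres \cite{Behrend} with Ruzsa's parabola \cite[Theorem 7.3]{Ruzsa},
and its proof has six cases, the last with four subcases. The second,
\cite[Theorem 25]{WWS}, gives density $\Omega(n^{-\epsilon})$ with bounded
list size, for all $t,\kp,\km$. Its proof rests on Vu's concentration
theorem for polynomials \cite{Vu}.

The goal of this paper is to prove both theorems, at full strength, by
short elementary arguments. For the first, the construction is that of
\cite{WWS}, and the key identity and the use of quadratic residues are
Ruzsa's. We apply the identity on the sphere as well as on the parabola,
and we read its consequence as saying that two chords are parallel. This,
together with a Vandermonde determinant, removes the case analysis. For
the second, we bound the number of \emph{positions} used by the errors
with a given syndrome, which needs no concentration inequality. The
argument also yields the estimate $\lambda=O(\epsilon^{-t})$, whose
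derivation is omitted in \cite{WWS}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:packing} proves
the first theorem (Theorem~\ref{th:two}), and Section~\ref{sec:list}
proves the second (Theorem~\ref{th:list}). Each of these two sections
closes with an extension, on which the main proofs do not depend.
Section~\ref{sec:conclusion} contains a summary and some questions.

\section{Preliminaries}
\label{sec:prelim}

We follow the notation of \cite{WWS}. Thus $[a,b]$ is an interval of
integers, and $[a,b]^*\eqdef[a,b]\setminus\{0\}$. Throughout, $t\ge1$ and
$0\le\km\le\kp$ are integers with $\kp\ge1$, and
\[
M\eqdef[-\km,\kp]^*,\qquad \kappa\eqdef|M|=\kp+\km .
\]
Implied constants may depend on $t,\kp,\km$ and, in estimates for large
$n$ or $N$, on $\epsilon$. In particular,
$|\BALL|=\sum_{i=0}^t\binom ni\kappa^i=\Theta(n^t)$.

The ball \emph{$\lambda$-packs} $\Z^n$ by a lattice
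$\Lambda\subseteq\Z^n$ if no point lies in more than $\lambda$ of the
translates $\vv+\BALL$, $\vv\in\Lambda$. A \emph{packing} is a
$1$-packing. The \emph{density} is $\delta\eqdef|\BALL|/|\Z^n/\Lambda|$.

\subsection{Packings and Group Splitting}

Let $S=\{s_1,\dots,s_n\}$ be a subset of a finite Abelian group $G$. The
\emph{syndrome} of $\vx\in\Z^n$ is $\phi(\vx)\eqdef\sum_i x_is_i$. We
write
\[
G\overset{\lambda}{\ge}M\splt_t S
\]
if every element of $G$ is the syndrome of at most $\lambda$ vectors of
$\BALL$. For $\lambda=1$ this is a \emph{partial $t$-splitting}, written
$G\ge M\splt_t S$.

Such a set $S$ gives a $\lambda$-packing by $\Lambda=\ker\phi$. Indeed,
if $\vz\in\vv+\BALL$ and $\vv\in\Lambda$, then $\vz-\vv$ is a vector of
the ball with syndrome $\phi(\vz)$. Since $\Z^n/\Lambda$ embeds in $G$,
\begin{equation}\label{eq:density}
\delta\ge|\BALL|/|G| .
\end{equation}

\section{Constructions of Lattice Packings}
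\label{sec:packing}

In this section $t=2$. We first describe a collision of syndromes as a
configuration of four points, and then show that a sphere contains no
such configuration.

\subsection{The Parabola and the Sphere}

The identity $ab(x-y)^2=(a+b)(ax^2+by^2)-(ax+by)^2$ holds in any field.
It also holds for real $a,b$ and vectors $x,y\in\R^D$, if the square of a
vector is read as its squared length. In both settings, therefore,
\begin{equation}\label{eq:identity}
\left.
\begin{aligned}
a+b&=c+d\\
ax+by&=cu+dv\\
ax^2+by^2&=cu^2+dv^2
\end{aligned}
\ \right\}
\quad\Longrightarrow\quad ab(x-y)^2=cd(u-v)^2 .
\end{equation}

\begin{lemma}\label{lem:parabola}
Let $p>2\kp$ be a prime, let $\ell>2\kappa$, and let $A\subseteq\F_p$.
Put $G\eqdef\Z_\ell\times\F_p\times\F_p$ and
$S\eqdef\{(1,x,x^2)\mid x\in A\}$. If $G\ge M\splt_2S$ fails, then there
are distinct $x,y,u,v\in A$, integers $a,b,c,d\in[-\kp,\kp]^*$ with
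$a+b=c+d\ne0$, and $\rho\in\F_p$ with $\rho^2=abcd$, such that in $\F_p$,
\begin{equation}\label{eq:collision}
ax+by=cu+dv \qquad\text{and}\qquad cd(u-v)=\rho(x-y).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\ve\ne\ve'$ be vectors of the ball with the same syndrome, and let
$\vw\eqdef\ve-\ve'$. The sum of the entries of $\vw$ is divisible by
$\ell$ and has absolute value at most $2\kappa$, so it is $0$. Hence
$\vw$ is a linear dependence among the vectors $(1,x,x^2)\in\F_p^3$, and
it is non-trivial because its entries are at most $\kappa<p$ in absolute
value. Any three of these vectors are independent (Vandermonde), so
$\wt(\vw)=4$. Thus $\ve$ and $\ve'$ have disjoint supports, and the
non-zero entries of $\vw$ lie in $[-\kp,\kp]^*$.

Name these entries $a,b,-c,-d$, with $a$ and $b$ of the same sign, and
let $x,y,u,v$ be their positions. The three hypotheses of
\eqref{eq:identity} hold in $\F_p$, and its conclusion shows that
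$\rho\eqdef cd(u-v)/(x-y)$ satisfies $\rho^2=abcd$.
\end{IEEEproof}

\begin{lemma}\label{lem:sphere}
Let $\vx,\vy,\vu,\vv\in\R^D$ be distinct vectors of equal length. Suppose
that $a\vx+b\vy=c\vu+d\vv$ for non-zero reals with $a+b=c+d\ne0$. Then
$abcd>0$, and $\vx-\vy$ is not parallel to $\vu-\vv$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:identity}, $ab\|\vx-\vy\|^2=cd\|\vu-\vv\|^2$, so $ab$ and
$cd$ have the same sign. The line through $\vx,\vy$ and the line through
$\vu,\vv$ share the point $(a\vx+b\vy)/(a+b)$. If they were parallel they
would coincide, but a line meets a sphere in at most two points.
\end{IEEEproof}

\subsection{The Construction for $\kp\le3$}

\begin{theorem}[{\cite[Theorem 21]{WWS}}]\label{th:two}
Let $\kp\le3$ and $\alpha\eqdef\max\{2\kp^2,3\}$. Let $D\ge2$ and $K\ge1$
be integers, put $q\eqdef\alpha K+1$, and let $p\ge q^D$ be a prime with
$p\equiv\pm5\pmod{12}$. For $0\le m<DK^2$, define
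\[
C_m\eqdef\Bigl\{\sum_{i=0}^{D-1}x_iq^i \Bigm| x_i\in[0,K],\ \sum_{i=0}^{D-1}x_i^2=m\Bigr\},
\qquad S_m\eqdef\{(1,x,x^2)\mid x\in C_m\}.
\]
Then $\Z_{3\kp+2\km+1}\times\Z_p\times\Z_p\ge M\splt_2S_m$.
\end{theorem}

\begin{IEEEproof}
Write $\vx=(x_0,\dots,x_{D-1})$ for the digit vector of $x\in C_m$.
Consider a linear relation modulo $p$ among elements of $C_m$, whose
integer coefficients have sum $0$ and total absolute value at most
$4\kp^2$. Such a relation also holds for the digit vectors. Indeed, the
corresponding combination $\vz$ of digit vectors has
$|z_i|\le2\kp^2K<q$. So $\sum_iz_iq^i$ is a multiple of $p$ of absolute
value less than $q^D\le p$, and it vanishes. The first non-zero entry of
$\vz$ would then be divisible by $q$, and so $\vz=\Zero$.

Suppose the theorem fails, and take $x,y,u,v$, $a,b,c,d$, and $\rho$ from
Lemma~\ref{lem:parabola}. The first relation in \eqref{eq:collision}
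gives $a\vx+b\vy=c\vu+d\vv$, so $abcd>0$ by Lemma~\ref{lem:sphere}. The
integers $a,b,-c,-d$ have sum zero and positive product, so their
absolute values form two pairs with equal sums. Two such pairs from
$[1,3]$ are either identical, or are $\{1,3\}$ and $\{2,2\}$. The latter
would give $\rho^2=12$, whereas $3$ is a non-residue modulo
$p\equiv\pm5\pmod{12}$.

Hence $abcd$ is a perfect square, and $\rho$ is represented by an integer
$r$ with $|r|\le\kp^2$. The second relation in \eqref{eq:collision} now
gives $cd(\vu-\vv)=r(\vx-\vy)$, contradicting Lemma~\ref{lem:sphere}.
\end{IEEEproof}

The density follows from Behrend's usual choice of parameters.

\begin{corollary}[{\cite[Corollary 22]{WWS}}]\label{cor:two}
If $\kp\le3$, then for infinitely many $n$ there is a lattice packing of
$\cB(n,2,\kp,\km)$ with density at least $e^{-O(\sqrt{\ln n})}$.
\end{corollary}

\begin{IEEEproof}
By Dirichlet's theorem there are arbitrarily large primes
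$p\equiv5\pmod{12}$. Take $D\eqdef\lfloor\sqrt{\ln p}\rfloor$ and
$K\eqdef\lfloor(p^{1/D}-1)/\alpha\rfloor$. The $DK^2$ sets $C_m$ together
have $(K+1)^D-1\ge K^D$ elements, so for large $p$ one of them has size
\[
n\ge\frac{K^D}{DK^2}\ge\frac{p}{(2\alpha)^D D\,p^{2/D}}=p\,e^{-O(\sqrt{\ln p})}.
\]
In particular $\ln p=O(\ln n)$, and \eqref{eq:density} gives
$\delta=\Omega(n^2/p^2)$.
\end{IEEEproof}

\subsection{Arbitrary Magnitudes}

The assumption $\kp\le3$ served only to make $\rho$ a small integer. For
$\kp\ge4$ no choice of the prime achieves this, as is remarked in
\cite{WWS}. An adaptation of Ruzsa's method to all coefficients is
reported in \cite{CT}, but the same obstacle was later identified in the
related problem of hypergraphs of girth five \cite{HTT}.
Lemma~\ref{lem:sphere} offers a way around it, since its points need not
be integral: we let $\rho$ act as the real number $\sqrt{abcd}$.

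A recent preprint of Yekhanin \cite{Yek} concerns codes obtained from real
lifts of moment configurations. We have not been able to consult its
text. It may well contain the next theorem, for which we therefore claim
no priority.

\begin{theorem}\label{th:all}
For any $\kp,\km$ and every prime $p>2\kp$, there is a set
$A\subseteq\F_p$ with $|A|\ge p\,e^{-O(\sqrt{\ln p})}$ such that
$\Z_{2\kappa+1}\times\F_p\times\F_p\ge M\splt_2\{(1,x,x^2)\mid x\in A\}$.
Consequently, Corollary~\ref{cor:two} holds for all $\kp$.
\end{theorem}

\begin{IEEEproof}
Put $H\eqdef3\kp^4$, $D\eqdef\lceil\sqrt{\ln p}\rceil$, and
$q\eqdef3^D$, so that $q^D\ge p$. Identify $\F_p$ with $[0,p-1]$, let
$f(z)\eqdef(z_0,\dots,z_{D-1})$ be the base-$q$ digit vector of $z$, and
let
\[
\tau(z)\eqdef\bigl(\lfloor Hz/p\rfloor,\lfloor Hz_0/q\rfloor,\dots,\lfloor Hz_{D-1}/q\rfloor\bigr).
\]
If $\tau(w_j)=\tau(w_j')$ for every $j$, and the integers $m_j$ satisfy
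$\sum_j|m_j|\le H$, then
\begin{equation}\label{eq:lift}
\sum_jm_j(w_j-w_j')\equiv0\pmod p
\quad\Longrightarrow\quad
\sum_jm_j\bigl(f(w_j)-f(w_j')\bigr)=\Zero .
\end{equation}
This follows as in Theorem~\ref{th:two}: in absolute value, the sum on
the left is less than $p$, and each entry of the sum on the right is less
than $q$.

Let $R$ be the set of all square roots in $\F_p$ of $1,2,\dots,\kp^4$, so
that $1\in R$ and $|R|\le2\kp^4$. Color $z\in\F_p$ by the list of all
$\tau(\sigma z)$ and all inner products
$\langle f(\sigma z),f(\sigma'z)\rangle$, for $\sigma,\sigma'\in R$. There
are at most $H^{(D+1)|R|}(Dq^2)^{|R|^2}=e^{O(D)}$ colors. Let $A$ be a
largest color class.

Suppose the splitting fails. Apply Lemma~\ref{lem:parabola} and put
$\Delta\eqdef abcd$. The first relation in \eqref{eq:collision} reads
$a(x-v)+b(y-v)-c(u-v)=0$, so by \eqref{eq:lift} it holds for
$f(x),f(y),f(u),f(v)$. Lemma~\ref{lem:sphere} gives $\Delta>0$, and hence
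$\rho\in R$. If $\Delta$ is a perfect square, then $\rho$ is represented
by an integer of absolute value at most $\kp^2$. The second relation then
lifts too, contradicting Lemma~\ref{lem:sphere}.

Otherwise, define
\[
F(z)\eqdef\sqrt\Delta\,f(z)+f(\rho z)\in\R^D .
\]
This map is injective because $\sqrt\Delta$ is irrational, and $\|F\|$ is
constant on $A$ by the coloring. Lifting the first relation and its
multiple by $\rho$ gives $aF(x)+bF(y)=cF(u)+dF(v)$. Lifting
$cd(u-v)=\rho x-\rho y$ and $cd(\rho u-\rho v)=\Delta(x-y)$ gives
\[
cd\bigl(F(u)-F(v)\bigr)=\sqrt\Delta\bigl(f(\rho x)-f(\rho y)\bigr)+\Delta\bigl(f(x)-f(y)\bigr)
=\sqrt\Delta\bigl(F(x)-F(y)\bigr),
\]
again contradicting Lemma~\ref{lem:sphere}. The density follows from
\eqref{eq:density} with $n=|A|$.
\end{IEEEproof}

\section{Generalized Packings}
\label{sec:list}

We now allow any number of errors, and a list size $\lambda\ge1$.

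\subsection{A Random Splitter Set}

As in \cite{WWS}, the set $S$ is chosen at random. The difficulty is that
errors with overlapping supports have dependent syndromes. The simplest
earlier treatment of this difficulty that we know is due to Cilleruelo,
Kiss, Ruzsa, and Vinuesa \cite{CKRV}, for unweighted sums of $t$
integers. They bound the number of pairwise disjoint representations, as
in \cite{ET}, and handle overlaps by induction on $t$. In that setting
they reach $O(1/\epsilon)$ representations.

We avoid this induction by asking only that each error use \emph{one} new
position. This is a triangular form of the linear-independence argument
of Zyablov and Pinsker for random linear codes \cite{ZP}.

\begin{theorem}\label{th:list}
Let $0<\epsilon<1/t$ and
$\lambda\eqdef\binom{\lfloor1/\epsilon\rfloor}{t}$. For every sufficiently
large $N$ there is a set $S\subseteq\Z_N$ of size
$n=\lceil N^{1/t-\epsilon}\rceil$ such that
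$\Z_N\overset{\lambda}{\ge}M\splt_tS$.
\end{theorem}

\begin{IEEEproof}
Choose $(s_1,\dots,s_n)$ uniformly among the sequences of distinct
elements of $\Z_N$. We may assume $n\le N/2$. Let $g\in\Z_N$, and let
$\vw\in[-\kappa,\kappa]^n$ have $w_i\ne0$. Given all the other elements,
$s_i$ is uniform on at least $N/2$ values, of which at most $|w_i|$ give
$\phi(\vw)=g$. Thus
\begin{equation}\label{eq:prob}
\Pr\bigl(\phi(\vw)=g \bigm| (s_j)_{j\ne i}\bigr)\le\theta\eqdef2\kappa/N .
\end{equation}

Call a sequence of vectors of $\BALL$ a \emph{chain} if each of them is
non-zero in some position where all the earlier ones vanish. The vectors
of a given chain of length $r$ all have syndrome $g$ with probability at
most $\theta^r$. To see this, apply \eqref{eq:prob} to each vector at its
new position $i$, noting that the earlier syndromes do not involve $s_i$.

Put $r\eqdef\lfloor1/(\epsilon t)\rfloor+1$, and consider two properties:
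\begin{enumerate}
\item[(i)] No non-zero vector of $\cB(n,t,\kappa,\kappa)$ has syndrome $0$.
\item[(ii)] No chain of length $r$ has all its syndromes equal.
\end{enumerate}
By the union bound, (i) fails with probability
$O(n^t\theta)=O(N^{-\epsilon t})$, and (ii) fails with probability
$O(Nn^{tr}\theta^r)=O(N^{1-\epsilon tr})$. Both tend to $0$, so we may fix
a sequence satisfying (i) and (ii).

Given $g$, take a longest chain (possibly empty) of vectors with syndrome
$g$. By (ii) it uses at most $t(r-1)\le1/\epsilon$ positions. Enlarge
these to a set $U$ of exactly $\lfloor1/\epsilon\rfloor\ge t$ positions.
Every vector of $\BALL$ with syndrome $g$ is supported within a
$t$-subset of $U$, since otherwise it would extend the chain. By (i),
applied to their difference, two such vectors within the same $t$-subset
are equal. Hence there are at most $\binom{|U|}{t}=\lambda$ of them.
\end{IEEEproof}

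This contains \cite[Theorem 25]{WWS}, which assumes in addition that
$\gcd(N,\kp!)=1$, and asserts the splitting for some $n$ with
$\frac12N^{1/t-\epsilon}\le n\le\frac32N^{1/t-\epsilon}$ and some
$\lambda$ depending only on $t$ and $\epsilon$. In the proof above, $\kp$
and $\km$ affect only how large $N$ must be.

\begin{corollary}[{cf.\ \cite[Corollary 26]{WWS}}]\label{cor:list}
Let $\epsilon>0$ and
$\lambda\eqdef\binom{\lfloor t+t^2/\epsilon\rfloor}{t}$, so that
$\lambda=O(\epsilon^{-t})$ as $\epsilon\to0$. For every sufficiently large
$n$, there is a lattice $\lambda$-packing of $\BALL$ with density
$\Omega(n^{-\epsilon})$.
\end{corollary}

\begin{IEEEproof}
Apply Theorem~\ref{th:list} with $N=\lfloor n^{t+\epsilon}\rfloor$, and
with $\frac1t-\frac1{t+\epsilon}=(t+t^2/\epsilon)^{-1}$ in place of
$\epsilon$. The resulting set has size $\lceil N^{1/(t+\epsilon)}\rceil=n$,
and \eqref{eq:density} gives the density.
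\end{IEEEproof}

\subsection{An Explicit Splitter Set}

Constructive $\lambda$-packings are requested in the conclusion of
\cite{WWS}. If $\lambda$ may depend on $\kappa$, the moment curve provides
them, even with constant density. The count below is familiar from work
on Vinogradov's mean value theorem. Unlike the preceding proofs, it
relies on an outside tool, namely the following form of B\'ezout's
theorem.

\begin{theorem}[{see \cite{Wooley}}]\label{th:bezout}
Let $p$ be a prime, and let $f_1,\dots,f_h\in\F_p[x_1,\dots,x_h]$ have
degrees $d_1,\dots,d_h$. Then they have at most $d_1\cdots d_h$ common
zeros in $\F_p^h$ at which $\det(\partial f_j/\partial x_i)\ne0$.
\end{theorem}

\begin{theorem}\label{th:explicit}
Let $p>\max\{t,\kp\}$ be a prime,
$S\eqdef\{(x,x^2,\dots,x^t)\mid x\in\F_p\}$, and
$\lambda\eqdef\sum_{h=0}^t\kappa^h$. Then
$\F_p^t\overset{\lambda}{\ge}M\splt_tS$. For $n=p$, this gives a lattice
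$\lambda$-packing of $\BALL$ with density at least $\kappa^t/t!-o(1)$.
\end{theorem}

\begin{IEEEproof}
Fix $g\in\F_p^t$ and $h\in[1,t]$. An error of weight $h$ with syndrome
$g$, together with an ordering of its support, gives
$(a_1,\dots,a_h)\in M^h$ and distinct $x_1,\dots,x_h\in\F_p$ with
\[
a_1x_1^j+\dots+a_hx_h^j=g_j\qquad(1\le j\le h).
\]
The Jacobian determinant of this system is
$h!\prod_ia_i\prod_{i<i'}(x_{i'}-x_i)\ne0$. By Theorem~\ref{th:bezout},
each of the $\kappa^h$ coefficient vectors admits at most $h!$ such
solutions. Each error has $h!$ orderings, so at most $\kappa^h$ errors of
weight $h$ have syndrome $g$. Summing over $h$, and allowing for the zero
vector, gives $\lambda$. The density follows from \eqref{eq:density}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We proved the two main packing theorems of \cite{WWS} by elementary means.
The first reduces to the fact that a line meets a sphere at most twice.
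The second reduces to the fact that, for a random splitter set, the
errors with a common syndrome use at most $1/\epsilon$ positions in
total. Table~\ref{tab:summary} lists the resulting packings together with
the two extensions.

The arguments here leave the following questions unanswered:
\begin{enumerate}
\item For $t=2$ and $\kp\ge3$, can the density $e^{-O(\sqrt{\ln n})}$ be
raised to a constant while keeping $\lambda=1$?
\item For general $t$, is constant density possible with a list size that
depends only on $t$?
\end{enumerate}

\begin{table}[ht]
\caption{Lattice $\lambda$-packings obtained in this paper}
\label{tab:summary}
\centering
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccll}
\hline\hline
$t$ & $\kp$ & $\lambda$ & Density at least & Location & Comment\\
\hline
$2$ & $\le3$ & $1$ & $e^{-O(\sqrt{\ln n})}$ & Theorem~\ref{th:two}, Corollary~\ref{cor:two} & short proof of \cite[Theorem 21]{WWS}\\
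$2$ & any & $1$ & $e^{-O(\sqrt{\ln n})}$ & Theorem~\ref{th:all} & extension; see also \cite{Yek}\\
any & any & $\binom{\lfloor t+t^2/\epsilon\rfloor}{t}$ & $\Omega(n^{-\epsilon})$ & Theorem~\ref{th:list}, Corollary~\ref{cor:list} & short proof of \cite[Theorem 25]{WWS}\\
any & any & $\sum_{h=0}^t\kappa^h$ & $\kappa^t/t!-o(1)$ & Theorem~\ref{th:explicit} & explicit; uses B\'ezout's theorem\\
\hline\hline
\end{tabular}}
\end{table}

\end{document}
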